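# Simultaneous optimal QND measurement of complementarity on arbitrary two-qubit states

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a single nondemolition measurement of the visibilities, predictabilities and concurrence of an arbitrary two-qubit state, pure or mixed, real or complex. It acts on $N\ge6$ copies and does not depend on the state. The five quantities are determined by eight polynomials whose best unbiased observables are shown to commute exactly. Measuring them together therefore costs no precision, for any $N$ and any state. The resulting estimate of the concurrence has mean squared error $O(1/N)$ uniformly over all states, and it reaches the quantum Cramér–Rao bound on entangled states of full rank. We also establish the nondemolition and state preparation properties, and prove that no reference-frame-independent measurement on five copies determines the concurrence.

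## Introduction

A quantum nondemolition (QND) measurement reads an observable and leaves it available for later readings [1]. Its quality is judged by three criteria: the accuracy of the reading, the conservation of the observable, and the preparation of an outgoing state that agrees with the result [2].

For a pure state of two qubits $A$ and $B$, the concurrence, visibility and predictability obey the Jakob–Bergou relation $\mathscr C^2+\mathscr V_\mu^2+\mathscr P_\mu^2=1$, with $\mu=A,B$ [3]. De Melo *et al.* designed QND circuits for these quantities [4]. Schwaller, Vento and Galland ran them on trapped-ion and superconducting processors and tested the three criteria [5]. Even with perfect gates, this scheme has two restrictions. The input must be pure with real coefficients, because the concurrence circuit returns $|\langle\sigma_y\otimes\sigma_y\rangle|$, which equals one on some product states. In addition, the three settings exclude each other.

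Collective measurements on several copies remove the first restriction. They give the entanglement of pure states optimally [6] and the concurrence of rank-two states [7]. For general states, the protocols of Refs. [8–10] estimate four moments in separate experiments on up to eight copies. Randomized measurements give access to the local invariants of degree up to six [11,12]. These mixed-state protocols are not designed to be nondemolition or optimal in precision, and optimal estimators have been worked out for special families of states [13].

For one polynomial function of the state, the best unbiased observable is known to be its quantum U-statistic [14–16]. Different U-statistics do not commute in general. Those of the spectral invariants do, and all are read by the Young diagram measurement of Keyl and Werner [15,17].

The aim of this paper is to obtain such a measurement for the concurrence, together with both visibilities and both predictabilities. We use commuting transfer matrices of the type introduced by Sklyanin and by Nazarov and Olshanski [18,19], which Jarvis and Zhang applied to state labelling [20]. Our contribution is to show that one family of these matrices generates, with the Young diagram, the exact U-statistics of invariants that determine the concurrence. We then evaluate the measurement against the three criteria. The work is theoretical and assumes ideal operations.

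## Collective QND measurement of two-qubit complementarity

This section introduces the observables, shows that they commute, and describes how the outcome is processed.

### Input state and observables

The input is $\rho^{\otimes N}$, where $\rho$ is an unknown state of a pair of qubits. If $(x_\mu,y_\mu,z_\mu)$ is the Bloch vector of qubit $\mu$, then $\mathscr V_\mu^2=x_\mu^2+y_\mu^2$ and $\mathscr P_\mu=|z_\mu|$.

Let $\tilde\rho=(\sigma_y\otimes\sigma_y)\rho^*(\sigma_y\otimes\sigma_y)$, and let $\lambda_1\ge\dots\ge\lambda_4$ be the square roots of the eigenvalues of $\rho\tilde\rho$. The concurrence is [21]
$$\mathscr C=\max(0,\lambda_1-\lambda_2-\lambda_3-\lambda_4).$$
We work in the magic basis, where $\tilde\rho=\rho^T$ [21].

Write $e_k(X)$ for the $k$th elementary symmetric function of the eigenvalues of $X$, and set $e_k=e_k(\rho\tilde\rho)$. Since $e_4=(\det\rho)^2$, the five quantities are continuous functions of the eight polynomials
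$$z_A,\quad z_B,\quad \mathscr V_A^2,\quad \mathscr V_B^2,\quad e_1,\quad q=e_1^2+4e_2,\quad e_3,\quad \det\rho. \tag{1}$$
Their degrees are at most six.

A homogeneous polynomial of degree $m$ can be written $f(\rho)=\operatorname{Tr}(K\rho^{\otimes m})$. We define
$$[f]=\sum_{n_1,\dots,n_m\ \text{distinct}}K_{n_1\dots n_m},\qquad U[f]=\frac{(N-m)!}{N!}\,[f],$$
where the indices label the pairs. The bracket vanishes for $m>N$ and is extended linearly to all polynomials. For $m\le N$, the U-statistic $U[f]$ has mean $f(\rho)$. It is the only permutation-invariant operator with this property, because the $\rho^{\otimes N}$ span all such operators.

### Commuting observables and measurement circuit

**Theorem 1.** *For every $N\ge6$, the eight observables $U[f]$, with $f$ in (1), commute with each other and with the Young diagram measurement.*

The choice of $q$ is essential. For $N\ge8$, the operator $U[e_1^2+\kappa e_2]$ commutes with $U[e_3]$ only if $\kappa=4$ (Appendix B). In particular, $U[e_2]$ and $U[e_3]$ do not commute.

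*Proof.* Let $e_{kj}$ be the coefficient of $t^j$ in $e_k((\rho+t)\rho^T)$. With $(x)_j=x(x+1)\cdots(x+j-1)$, define the Hermitian operators
$$T_k=\sum_{j=0}^k(3-k)_j\,[e_{kj}]. \tag{2}$$
Appendix A shows that the $T_k$ commute and that
$$\begin{gathered}[e_1]=T_1-2N,\qquad [e_3]=T_3,\\ [q]=4T_2+[e_1]^2-4N[e_1]+4[\operatorname{Tr}\rho^2]-4N(N-1).\end{gathered}\tag{3}$$
By Schur–Weyl duality, $[\operatorname{Tr}\rho^2]$, $[\det\rho]$ and $T_4$ are functions of the Young diagram, which commutes with every permutation-invariant operator. Hence the last four observables of (1) commute.

These four are invariant under identical local rotations of all pairs. They therefore commute with the total spin $\vec J_\mu$ of the $N$ qubits $\mu$. The first four observables are functions of the commuting operators $J_\mu^z$ and $\vec J_\mu^{\,2}$. ∎

We call $\mathcal M_N$ the projective measurement onto the joint eigenspaces of these observables and of the Young diagram.

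Its circuit has polynomial size. After the Schur transform [22], all the observables act on the registers holding the diagram and the $U(4)$ representation. Together these have dimension at most $(N+1)^9$. One changes basis in these registers, copies the eigenspace label to ancillae, and undoes both transformations. At fixed precision, each step needs a number of gates polynomial in $N$.

### Outgoing state and estimates

Each run leaves the pairs in a permutation-invariant joint eigenstate. It returns an eigenvalue $\hat f$ of each $U[f]$ and, through (3), of each $T_k$. From these numbers we form
$$\hat p(\zeta)=\zeta^8+\sum_{k=1}^4(-1)^k\frac{T_k}{N^{2k}}\,\zeta^{8-2k}. \tag{4}$$
Let $\hat\lambda_1\ge\dots\ge\hat\lambda_4$ be the four largest real parts of its roots. The estimates are
$$\hat{\mathscr C}=\hat\lambda_1-\hat\lambda_2-\hat\lambda_3-\hat\lambda_4,\qquad \hat{\mathscr P}_\mu=\frac{2|J_\mu^z|}{N},\qquad \hat{\mathscr V}_\mu=\frac2N\sqrt{\vec J_\mu^{\,2}-(J_\mu^z)^2}, \tag{5}$$
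each truncated to $[0,1]$.

Complementarity holds in every single run. Let $F_\mu$ swap the qubits $\mu$ of two pairs. The kernel $K$ of $e_1$ is $(1-F_A)(1-F_B)$, and that of $\mathscr V_\mu^2+\mathscr P_\mu^2$ is $2F_\mu-1$. A pure input has $e_1=\mathscr C^2$ and lies in the symmetric subspace, where $F_A=F_B$. On that subspace,
$$U[e_1]+U[\mathscr V_\mu^2]+U[\mathscr P_\mu^2]=1.$$
All three terms are read by $\mathcal M_N$, since the last is a function of $J_\mu^z$.

## Results

We now examine the three criteria and the number of pairs required. The letter $c$ denotes constants independent of $N$ and $\rho$.

### Measurement accuracy

For a quantity $\mathscr O$ differentiable at $\rho$, define the Hermitian operator $G_{\mathscr O}$ by $d\mathscr O=\operatorname{Tr}(G_{\mathscr O}\,d\rho)$ and $\operatorname{Tr}(\rho G_{\mathscr O})=0$. Set
$$\Gamma_{\mathscr O\mathscr O'}=\operatorname{Re}\operatorname{Tr}(\rho\,G_{\mathscr O}G_{\mathscr O'}).$$
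For an unknown state of full rank, the quantum Cramér–Rao bound states that locally unbiased estimators have covariance matrix at least $\Gamma/N$ [16,23].

**Theorem 2.** *The measurement $\mathcal M_N$ has the following properties.*

*(a) The eight readings $\hat f$ are unbiased. For every $N\ge6$ and every $\rho$, each reading, and each real linear combination of them, has the least variance among all $N$-pair estimators of its mean that are unbiased on all states.*

*(b) For every $\rho$,*
$$\mathbb E(\hat{\mathscr P}_\mu-\mathscr P_\mu)^2\le\frac1N,\qquad \mathbb E(\hat{\mathscr V}_\mu-\mathscr V_\mu)^2\le\frac2N,\qquad \mathbb E\sum_i(\hat\lambda_i-\lambda_i)^2\le\frac cN.$$
*In particular, $\mathbb E(\hat{\mathscr C}-\mathscr C)^2\le4c/N$.*

*(c) Let $\rho$ have full rank. For those of the five quantities that are nonzero at $\rho$,*
$$\lim_{N\to\infty}N\,\mathbb E(\hat{\mathscr O}-\mathscr O)(\hat{\mathscr O}'-\mathscr O')=\Gamma_{\mathscr O\mathscr O'}.$$

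Part (a) follows from Theorem 1 by the usual symmetrization argument [15,16]. Take any measurement $M(dx)$ that is unbiased for $f$. Averaging it over permutations does not change its statistics. By uniqueness, its first moment is then $U=U[f]$, and
$$\int x^2M(dx)-U^2=\int(x-U)M(dx)(x-U)\ge0.$$
The same argument applies to linear combinations. Parts (b) and (c) are proved in Appendix C.

An experiment that spends all $N$ pairs on one of the polynomials (1) thus does no better than $\mathcal M_N$, which reads all eight. The circuits of Refs. [4,5] must instead share the pairs among three settings. Part (b) needs no assumption on the rank of $\rho$ or on the gaps between the $\lambda_i$.

### Nondemolition criterion

The measurement $\mathcal M_N$ conserves the distribution of each of its observables, and a second application gives the same outcome with certainty.

Ref. [5] tests a different property, namely that tomography of an outgoing pair reproduces the input values. The sharp measurement does not guarantee this, since reading $J_\mu^z$ randomizes the common phase of the qubits. As for other collective observables [24], a small pointer noise restores the property.

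Let $S_1,\dots,S_8$ be the commuting operators $U[z_\mu]$, $\hat{\mathscr V}_\mu^2$ (before truncation) and $T_k/N^{2k}$. Couple each to a Gaussian pointer of minimal uncertainty and standard deviation $s$. Insert the readings in (4) and (5), replacing a negative reading of $\hat{\mathscr V}_\mu^2$ by zero.

**Theorem 3.** *This measurement conserves all the observables of Theorem 1. The unconditional state of each outgoing pair satisfies*
$$\|\rho_{\rm out}-\rho\|_1\le\frac{c}{s^2N^2}.$$
*For $s=N^{-3/4}$ the disturbance tends to zero and Theorem 2(c) still holds.*

*Proof.* Tracing out the pointers averages the evolution $e^{-iH}$, where $H=\sum_j\theta_jS_j$ and the $\theta_j$ are independent centred Gaussians of variance $1/(4s^2)$. This gives the conservation law.

Let $O$ act on one pair. The first-order term in $H$ averages to zero, so
$$\|\mathbb E\,e^{iH}Oe^{-iH}-O\|\le\tfrac12\,\mathbb E\,\|[H,[H,O]]\|.$$
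Each $S_j$ is a bounded combination of averages of terms acting on at most eight pairs. Only a fraction $O(1/N)$ of these terms meets a given set of at most eight pairs. Hence $\|[S_j,[S_l,O]]\|\le c\|O\|/N^2$, which proves the bound.

Finally, the pointers add independent Gaussian noise of variance $s^2=o(1/N)$ to the readings. This does not affect the limit computed in Appendix C. ∎

### Quantum state preparation

The conditional state $\omega$ after $\mathcal M_N$ is an exact eigenstate of all eight observables. Small groups of outgoing pairs also agree with the readings.

Since $\omega$ is permutation invariant, the finite de Finetti theorem [25] applies to its marginal $\omega_m$ on $m$ pairs. It gives a probability measure $\nu$ on two-qubit states with
$$\Big\|\omega_m-\int\sigma^{\otimes m}\,d\nu(\sigma)\Big\|_1\le\frac{64m}{N}.$$
Take $12\le m\le N$ and $f$ in (1). Counting overlapping terms gives $\|U[f^2]-U[f]^2\|\le c/N$. Since $\operatorname{Tr}\omega\,(U[f]-\hat f)^2=0$, we obtain
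$$\int\big(f(\sigma)-\hat f\big)^2\,d\nu(\sigma)\le\frac{cm}{N}.$$

For every outcome, $m\ll N$ outgoing pairs therefore behave like copies of a random state $\sigma$ whose polynomials (1) are close to the readings. By continuity, this fixes its visibilities, predictabilities and concurrence as $m/N\to0$.

### Minimal number of pairs

We call a measurement frame independent if its statistics do not change when $\rho$ is conjugated by a local unitary.

**Theorem 4.** *A frame-independent measurement on $N$ pairs whose statistics determine the concurrence of every two-qubit state exists if and only if $N\ge6$.*

For $N\ge6$, the joint measurement of $U[e_1]$, $U[q]$, $U[e_3]$ and $U[\det\rho]$ has this property. For the converse, Appendix D gives two states with different concurrences on which all local unitary invariants of degree at most five agree.

## Conclusion

We have shown that visibility, predictability and concurrence admit a common QND measurement on all two-qubit states, with no loss of precision from measuring them together. A single setting on six pairs replaces the four experiments on up to eight pairs of Ref. [8], and six is the minimum for a frame-independent measurement.

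The construction extends to any even number $n$ of qubits. The spin flip is then again a transposition in a suitable basis, and it commutes with local rotations. Appendices A and C prove the commutation of the $T_k$ and the error estimates in any dimension $d$. Taking $d=2^n$ gives Theorem 2(b,c), with $c$ depending on $n$, for all visibilities and predictabilities and for Uhlmann's concurrence $\max(0,\lambda_1-\sum_{i>1}\lambda_i)$ [26].

We have not evaluated the constant in Theorem 2(b) or the effect of gate noise. The smallest instance needs twelve data qubits, and finding a short circuit for it is the next step towards a test like that of Ref. [5].

## Appendix A: Commutation of the $T_k$ and proof of (3)

Each copy of $\rho$ acts on $\mathbb C^d$. We first express $T_k$ through Capelli minors, using a special case of the higher Capelli identities [27]. We then apply the transfer matrix method of Refs. [18,19]. Both steps are proved here, because the result depends on the exact shifts.

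**Capelli minors.** Introduce auxiliary copies $i$ of $\mathbb C^d$. Let $P$ denote a swap, and put
$$E_i=\sum_{n=1}^NP_{in},\qquad L_i(x)=x+E_i,\qquad r_{ij}(x)=x+P_{ij}.$$
From $P_{in}P_{jn}=P_{ij}P_{in}$ we get $[E_i,E_j]=P_{ij}(E_i-E_j)$, and hence
$$r_{ij}(x-y)L_i(x)L_j(y)=L_j(y)L_i(x)\,r_{ij}(x-y). \tag{A1}$$

For a set $S$ of auxiliary copies, let $E_S$ be the sum of $\prod_{i\in S}P_{in_i}$ over distinct $n_i$. For $j\notin S$,
$$E_SE_j=E_{S\cup\{j\}}+\sum_{i\in S}P_{ij}E_S.$$
The antisymmetrizer $\Pi_k$ turns each $P_{ij}$ into $-1$. Induction on the number of factors then gives
$$C(x):=\Pi_kL_1(x)L_2(x+1)\cdots L_k(x+k-1)=\Pi_k\sum_{S\subseteq\{1,\dots,k\}}(x)_{k-|S|}\,E_S. \tag{A2}$$
The sum commutes with $\Pi_k$. Thus $C(x)=C(x)\Pi_k$ is an operator-valued matrix on $\Lambda^k=\Lambda^k\mathbb C^d$. We call $x+(k-1)/2$ its centre.

Let $|I\rangle$, with $|I|=k$, be the normalized Slater basis, and let $m_{IJ}=\langle I|\rho^{\otimes k}|J\rangle$ be the minors of $\rho$. Equation (A2) reads
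$$C_{IJ}(x)=[m^{(x)}_{IJ}],\qquad m^{(x)}_{IJ}=\sum_j\frac{(x)_j}{j!}\,\partial_t^j\,m_{IJ}(\rho+t)\Big|_{t=0}.$$
In particular $C_{IJ}(0)=k!\sum_Z(|J\rangle\langle I|)_Z$, where $Z$ runs over the sets of $k$ physical copies.

The operator $C_{IJ}(x)$ contains only entries $L_{ab}(y)=y\delta_{ab}+\sum_n|b\rangle\langle a|_n$ with $b\in J$. For such $b$, antisymmetry gives
$$\sum_{n\in Z}|b\rangle\langle a|_n\,|J\rangle_Z=\delta_{ab}|J\rangle_Z.$$
The copies in $Z$ therefore only shift $x$ by one, so that
$$C_{IJ}(x)\,C_{IJ}(0)=[m^{(x+1)}_{IJ}\,m_{IJ}].$$
With the Cauchy–Binet formula, definition (2) becomes
$$T_k=\sum_{I,J}C_{IJ}(2-k)\,C_{IJ}(0). \tag{A3}$$
For every $k$, the centres of the two factors have mean $1/2$.

**Exchange relation.** Take auxiliary copies $1,\dots,k$ and $1',\dots,l'$, and define
$$\mathcal R=(r_{1l'}\cdots r_{kl'})\cdots(r_{11'}\cdots r_{k1'}),\qquad r_{ij'}=r_{ij'}(x+i-y-j).$$
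By (A1), $\mathcal R$ exchanges the products $L_1(x)\cdots L_k(x+k-1)$ and $L_{1'}(y)\cdots L_{l'}(y+l-1)$.

Each bracket in $\mathcal R$ has the form of the product in (A2), with $j'$ as the only physical copy. Hence $\Pi_k\mathcal R=\Pi_k\mathcal R\Pi_k$. Regrouping commuting factors into the brackets $r_{il'}\cdots r_{i1'}$ gives the same property for $\Pi_l$. The operator $R(z)=\Pi_k\Pi_l\mathcal R$ on $\Lambda^k\otimes\Lambda^l$ therefore satisfies
$$R(z)\,C(x)\,C'(y)=C'(y)\,C(x)\,R(z), \tag{A4}$$
where $C'$ acts on $\Lambda^l$ and $z$ is the centre of $C$ minus that of $C'$.

Since $r(x)r(-x)=1-x^2$, reversing the factors of $\mathcal R$ and negating their arguments inverts it up to a scalar. The new product is $\mathcal R$ at $-z$, conjugated by the permutation that reverses both lists of copies. This permutation acts as a sign on $\Lambda^k\otimes\Lambda^l$. Thus
$$R(z)R(-z)=\varphi(z), \tag{A5}$$
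where $\varphi$ is a nonzero even scalar polynomial.

**A commutative algebra.** Consider the operators $X$ on $\Lambda^k\otimes\Lambda^l$ that commute with all signed permutations of the basis of $\mathbb C^d$. They form an algebra containing $R(z)$ and its partial transpose $R^{t}(z)$.

Invariance under signs shows that $\langle I,J|X|I',J'\rangle$ vanishes unless $I\triangle J=I'\triangle J'$. In that case an involutive permutation exchanges $(I,J)$ and $(I',J')$. It exchanges $I\setminus J$ with $I'\setminus J'$ inside the symmetric difference, and $I\cap J$ with $I'\cap J'$ outside it. Being an involution, it maps the two basis vectors to each other with the same sign. Every such $X$ is therefore a symmetric matrix, and so the algebra is commutative.

**Commutation.** Now let the labels $1,2$ denote copies of $\Lambda^k$, and $3,4$ copies of $\Lambda^l$. Give $C_1,C_2,C_3,C_4$ the centres $\frac12+u$, $\frac12-u$, $\frac12+v$, $\frac12-v$. Set
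$$\mathbf R=R_{14}(u+v)R_{24}(v-u)R_{13}(u-v)R_{23}(-u-v),\qquad|\Omega\rangle=\sum_{I,J}|I,I,J,J\rangle.$$
By (A4),
$$\mathbf R\,C_1C_2C_3C_4=C_3C_4C_1C_2\,\mathbf R. \tag{A6}$$
For symmetric $X$ we have $X_{24}|\Omega\rangle=X_{13}|\Omega\rangle$ and $X_{23}|\Omega\rangle=X_{14}|\Omega\rangle=X^t_{13}|\Omega\rangle$. The three rightmost factors of $\mathbf R$ thus send $|\Omega\rangle$ to
$$\big(R(u-v)\,R^t(-u-v)\,R(v-u)\big)_{13}|\Omega\rangle=\varphi(u-v)\,R_{14}(-u-v)|\Omega\rangle,$$
by commutativity and (A5). Hence $\mathbf R|\Omega\rangle=\varphi(u-v)\varphi(u+v)|\Omega\rangle$.

The transpose of $\mathbf R$ is the same product in reverse order, and the same calculation gives the same eigenvalue. Taking the matrix element of (A6) in $|\Omega\rangle$ shows that
$$\sum_{I,J}(C_1)_{IJ}(C_2)_{IJ}\quad\text{commutes with}\quad\sum_{I,J}(C_3)_{IJ}(C_4)_{IJ}$$
whenever $\varphi(u-v)\varphi(u+v)\ne0$. The commutator is polynomial in $u$ and $v$, so it vanishes identically. By (A3), $[T_k,T_l]=0$.

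**Proof of (3).** Let $d=4$. The formulas for $T_1$ and $T_3$ follow directly from (2). With $g=\operatorname{Tr}(\rho^2\rho^T)$, we have $e_{21}=e_1\operatorname{Tr}\rho-g$ and $2e_{22}=(\operatorname{Tr}\rho)^2-\operatorname{Tr}\rho^2$. Therefore
$$T_2=[e_2]+(N-2)[e_1]-[g]+N(N-1)-[\operatorname{Tr}\rho^2].$$
The kernel of $e_1$ is $Q=\sum_{a,b}|aa\rangle\langle bb|$. It satisfies $Q^2=4Q$ and $\operatorname{Tr}(Q_{12}Q_{23}\rho^{\otimes3})=g$. Sorting the terms of $[e_1]^2$ by their overlap gives
$$[e_1]^2=[e_1^2]+4[g]+8[e_1].$$
Eliminating $[g]$ between these two equations yields (3).

## Appendix B: Uniqueness of the coefficient in $q$

Adjoin a qutrit to each pair and restrict to the symmetric subspace. This is the space of homogeneous polynomials of degree $N$ in three vectors $\xi_1,\xi_2,\xi_3\in\mathbb C^4$.

Put $\Xi_{ij}=\xi_i\cdot\xi_j$ and $\Delta_{ij}=\partial_{\xi_i}\cdot\partial_{\xi_j}$, using the bilinear dot product. The bracket of a polynomial in the $e_k$ is the same polynomial in the $e_k(\Xi\Delta)$, with all derivatives on the right. In particular $[e_3]=\det\Xi\,\det\Delta$. Its range consists of all multiples $h\det\Xi$, because $\det\Delta$ is the adjoint of an injective map and hence is surjective. Any operator commuting with $[e_3]$ must preserve this range.

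Choose coordinates $\xi_i=(a_i,b_i,\eta_i)$, with $\eta_i\in\mathbb C^2$, such that $\Xi_{ij}=a_ib_j+a_jb_i+\eta_i\cdot\eta_j$. Consider a point where $\xi_3=(0,1,0)$, $a_1=a_2=0$, and $\eta_1,\eta_2$ are orthonormal. There $\Xi=\operatorname{diag}(1,1,0)$, and $[e_1^2+\kappa e_2]$ reduces to
$$(\Delta_{11}+\Delta_{22})^2+\kappa(\Delta_{11}\Delta_{22}-\Delta_{12}^2).$$

With $\xi_3$ fixed, $\det\Xi=-(a_2\eta_1-a_1\eta_2)^2$ vanishes to second order in $a$. Only the terms with two $a$-derivatives contribute, and these are
$$4(\partial_{a_1}\partial_{b_1}+\partial_{a_2}\partial_{b_2})^2-\kappa(\partial_{a_1}\partial_{b_2}-\partial_{a_2}\partial_{b_1})^2.$$
Applied to $h\det\Xi$ at this point, they give
$$2(\kappa-4)(\partial_{b_1}^2+\partial_{b_2}^2)h.$$
If the range is preserved, this must vanish for every $h$ of degree $N-6$, since $\det\Xi=0$ at the point. For $N\ge8$ this forces $\kappa=4$. The calculation also checks the coefficient of Appendix A independently.

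## Appendix C: Error estimates

**Local quantities.** The bound for $\mathscr P_\mu$ follows from $\operatorname{Var}U[z_\mu]\le1/N$.

For the visibility, rotate about $z$ so that $x_\mu=\mathscr V_\mu$. Before truncation, $\hat{\mathscr V}_\mu^2=U[x_\mu]^2+U[y_\mu]^2$, whose mean is at most $\mathscr V_\mu^2+2/N$. Operator monotonicity of the square root gives $\mathbb E\hat{\mathscr V}_\mu\ge\mathscr V_\mu$. The mean squared error is thus at most $2/N$, and truncation cannot increase it.

**The polynomial $\hat p$.** We work in dimension $d$, so that (4) has degree $2d$ and constants depend only on $d$. Put $\epsilon=N^{-1/2}$ and
$$D(\zeta)=\prod_{i=1}^d(|\zeta-\lambda_i|+\epsilon)(|\zeta+\lambda_i|+\epsilon).$$
We show in three steps that, for every complex $\zeta$,
$$\mathbb E|\hat p(\zeta)|^2\le cD(\zeta)^2. \tag{C1}$$

*Step 1.* Let $\chi(\zeta,t,\rho)=\det(\zeta^2-(\rho+t)\rho^T)$. The operator $\vartheta=\frac12\zeta\partial_\zeta+3-d$ multiplies $\zeta^{2d-2k}$ by $3-k$. By (2), $\hat p(\zeta)$ is therefore the bracket of the polynomial $\rho\mapsto\Psi(\rho/N)$, where
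$$\Psi(\rho)=\sum_{j=0}^d\frac{\epsilon^{2j}}{j!}(\vartheta)_j\,\partial_t^j\chi(\zeta,t,\rho)\Big|_{t=0}.$$

Write $\rho=WW^\dagger$, where $W$ is a $d\times d$ matrix with Frobenius norm $\|W\|_2=1$. The $\lambda_i$ are the singular values of $W^TW$.

Take $\|W'-W\|_2\le\epsilon$, and set $\rho'=W'W'^\dagger$ and $\tau=W'^TW'$. The singular values $\lambda_i'$ of $\tau$ satisfy $|\lambda_i'-\lambda_i|\le3\epsilon$. For $t\ge0$, the matrix $(\rho'+t)\rho'^T$ has the eigenvalues of the Hermitian matrix $\tau\tau^\dagger+tW'^T\overline{W'}$. By Weyl's inequality, these differ from the $\lambda_i'^2$ by at most $4t$.

If $|\zeta'-\zeta|\le\epsilon$ and $0\le t\le\epsilon(|\zeta|+\epsilon)$, it follows that
$$|\chi(\zeta',t,\rho')|\le\prod_i\big\{(|\zeta-\lambda_i|+4\epsilon)(|\zeta+\lambda_i|+4\epsilon)+4t\big\}\le20^dD(\zeta).$$
Here we used $\max_\pm|\zeta\pm\lambda_i|\ge|\zeta|$. Since $\chi$ is a polynomial of bounded degree, equivalence of norms gives
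$$|\partial_\zeta^i\partial_t^j\chi(\zeta,0,\rho')|\le cD(\zeta)\,\epsilon^{-i-j}(|\zeta|+\epsilon)^{-j}.$$
The operator $(\vartheta)_j$ is a combination of the $\zeta^i\partial_\zeta^i$ with $i\le j$, and $|\zeta|^i\epsilon^{j-i}\le(|\zeta|+\epsilon)^j$. Hence
$$|\Psi(W'W'^\dagger)|\le cD(\zeta)\qquad\text{whenever }\|W'-W\|_2\le\epsilon. \tag{C2}$$

*Step 2.* Keep $N$ fixed in the polynomial $\Psi(\cdot/N)$. Let $B_n$ be its bracket on $n$ copies, and let $h(n)=\operatorname{Tr}(\rho^{\otimes n}B_n^\dagger B_n)$. We need to bound $h(N)$.

The purifications $|W\rangle^{\otimes n}$ lie in the Fock space of $d^2$ bosonic modes $b$. There, $\bigoplus_nB_n$ is the normally ordered operator obtained from $\Psi(W'W'^\dagger)$ by the substitution $W'\to\epsilon b$. Apply it to the coherent state of amplitude $W/\epsilon$. The result has squared norm $\sum_n\pi_nh(n)$, where $\pi$ is the Poisson law of mean $N$.

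Displacing the coherent state to the vacuum replaces $\epsilon b$ by $W+\epsilon b$. The resulting normally ordered polynomial in $b,b^\dagger$ has degree at most $4d$. By (C2) and equivalence of norms, its coefficients are at most $cD(\zeta)$. Thus
$$\sum_n\pi_nh(n)\le cD(\zeta)^2. \tag{C3}$$

*Step 3.* Sorting the terms of $B_n^\dagger B_n$ by their overlap shows that $h(n)$ is a polynomial in $n$ of degree at most $4d$. It is nonnegative at all integers $n\ge0$.

Let $\ell=\lceil\sqrt N\rceil$. For each integer $0\le i<\ell$, Lagrange interpolation gives
$$h(N)\le c\sum_{j=0}^{4d}h(N+i+j\ell).$$
At all these nodes $\pi_n\ge1/(c\ell)$, by Stirling's formula. Averaging over $i$ gives $h(N)\le c\sum_n\pi_nh(n)$. Together with (C3), this proves (C1).

**The roots of $\hat p$.** List the numbers $\pm\lambda_i$ as $\alpha_1\ge\dots\ge\alpha_{2d}$. Put $\zeta_j=\alpha_j+\mathrm ij\epsilon$ and
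$$w_j=\frac{\hat p(\zeta_j)}{\prod_{l\ne j}(\zeta_j-\zeta_l)}.$$
For $l\ne j$ we have $|\zeta_j-\zeta_l|\ge(|\alpha_j-\alpha_l|+\epsilon)/\sqrt2$. Hence $D(\zeta_j)\le c\epsilon\prod_{l\ne j}|\zeta_j-\zeta_l|$, and (C1) gives $\mathbb E|w_j|^2\le c\epsilon^2$.

Lagrange's formula reads
$$\hat p(\zeta)=\prod_l(\zeta-\zeta_l)\Big(1+\sum_j\frac{w_j}{\zeta-\zeta_j}\Big).$$
This is the characteristic polynomial of $H+Y$, where $H=\operatorname{diag}(\alpha_j)$ and $Y_{jl}=\mathrm ij\epsilon\,\delta_{jl}-w_j$. Moreover $\mathbb E\|Y\|_2^2\le c/N$.

We conclude with Kahan's argument [28]. Pass to an orthonormal basis in which $H+Y$ is upper triangular, with the roots $\beta_j$ on its diagonal. The Hermitian matrix $H-\operatorname{diag}(\operatorname{Re}\beta_j)$ then agrees with $-Y$ below the diagonal and with $-\operatorname{Re}Y_{jj}$ on it. Its squared Frobenius norm is thus at most $2\|Y\|_2^2$. With the real parts in decreasing order, the Hoffman–Wielandt inequality yields
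$$\sum_j(\operatorname{Re}\beta_j-\alpha_j)^2\le2\|Y\|_2^2.$$
Taking the mean proves Theorem 2(b).

**The Cramér–Rao limit.** For $f$ of degree $m$, the operator $U[f]-f(\rho)$ is an average of centred symmetric kernels over the sets of $m$ copies. Two such kernels are uncorrelated unless their sets meet. A fraction $mm'/N+O(N^{-2})$ of the couples of sets share exactly one copy, and each contributes $\operatorname{Tr}(\rho G_fG_{f'})/(mm')$. Larger overlaps form a fraction $O(N^{-2})$. Likewise, a product of four kernels has zero mean unless each set meets another, which happens for a fraction $O(N^{-2})$.

The commuting observables $S=(U[z_\mu],\hat{\mathscr V}_\mu^2,T_k/N^{2k})$ differ in norm by $O(1/N)$ from the U-statistics of $f=(z_\mu,\mathscr V_\mu^2,e_k)$. Therefore
$$N\,\mathbb E(S_j-f_j)(S_l-f_l)\to\Gamma_{f_jf_l},\qquad\mathbb E|S-f|^4=O(N^{-2}). \tag{C4}$$

Each estimate is a bounded function $\Phi(S)$, and $\Phi(f(\sigma))$ is the true value for every state $\sigma$. Under the assumptions of Theorem 2(c), $\Phi$ is smooth near $f(\rho)$. This is immediate for the local quantities. For the concurrence, full rank gives $\lambda_d>0$, and $\mathscr C>0$ makes $\lambda_1$ simple. Both the largest root and the sum of the roots in the right half-plane are then analytic in the coefficients.

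Since $\Phi$ is bounded, the expansion
$$\Phi(S)-\Phi(f)=\nabla\Phi\cdot(S-f)+O(|S-f|^2)$$
holds for all outcomes. Equation (C4) and the chain rule now give Theorem 2(c).

## Appendix D: Five pairs are not enough

The outcome probabilities of a frame-independent measurement on at most five pairs are local unitary invariants of degree at most five. Consider the states
$$\rho=\rho_0+Y,\qquad\rho_0=\tfrac14\Big(1+\sum_{i,j}\Theta_{ij}\,\sigma_i\otimes\sigma_j\Big),\qquad Y=\tfrac14\,\vec a\cdot\vec\sigma\otimes1.$$
We take $\Theta=-\operatorname{diag}(1,5,7)/12$ and compare $\vec a=\alpha(1,0,1)$ with $\vec a=\alpha(0,\sqrt2,0)$.

The state $\rho_0$ has Bell weights $(p_0,p_1,p_2,p_3)=(25,1,9,13)/48$ and concurrence $1/24$. For small $\alpha>0$, both choices therefore give valid entangled states.

**The invariants of degree at most five agree.** We use the first fundamental theorems for $SO(3)$ and $O(3)$. Invariance under rotations of $B$ makes an invariant a polynomial in $\vec a$, $M=\Theta\Theta^T$ and $\det\Theta$.

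Its part odd in $\vec a$ vanishes on both states, because a rotation of $A$ by $\pi$ about a coordinate axis reverses $\vec a$ and fixes $M$. Its even part is a polynomial in $\det\Theta$, $\operatorname{Tr}M^j$ and $\vec a\cdot M^j\vec a$. The last expression has degree $2j+2$, so only $j=0,1$ occur. These two agree on the states, since $1+1=2$ and $1^2+7^2=2\cdot5^2$. In particular, $e_1$, $e_2$ and $\det\rho$ agree.

**The values of $e_3$ differ.** We have $\tilde\rho=\rho_0-Y$ and $Y^2=|\vec a|^2/16$. Hence
$$\operatorname{Tr}(\rho\tilde\rho)^3=\operatorname{Tr}\rho_0^6-\tfrac3{16}|\vec a|^2\operatorname{Tr}\rho_0^4+3\operatorname{Tr}\big(\rho_0^2[Y,\rho_0]^2\big)+O(\alpha^3).$$
Up to phases, $\sigma_i\otimes1$ exchanges the Bell states $0\leftrightarrow i$ and $j\leftrightarrow k$, where $\{i,j,k\}=\{1,2,3\}$. The last trace thus equals $-\frac1{16}\sum_ia_i^2\gamma_i$, with
$$\gamma_i=(p_0^2+p_i^2)(p_0-p_i)^2+(p_j^2+p_k^2)(p_j-p_k)^2.$$
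Here $48^4(\gamma_1,\gamma_2,\gamma_3)=(364576,\,205216,\,119584)$, so $\gamma_1+\gamma_3\ne2\gamma_2$. For small $\alpha$ the third moments differ. By Newton's identities, so do the values of $e_3$.

**The concurrences differ.** Let $s_1,\dots,s_4$ be the elementary symmetric functions of $(\lambda_1,-\lambda_2,-\lambda_3,-\lambda_4)$. Then $s_1=\mathscr C>0$, $s_4=-\det\rho$, and
$$e_1=s_1^2-2s_2,\qquad e_2=s_2^2-2s_1s_3+2s_4,\qquad e_3=s_3^2-2s_2s_4.$$
The values of $\mathscr C$, $e_1$, $e_2$ and $\det\rho$ thus determine $s_2$, then $s_3$, then $e_3$. Equal concurrences would force equal values of $e_3$. The two states therefore have different concurrences, which completes the proof of Theorem 4.
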